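\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Rigidity of symplectic billiards integrable in an arbitrarily thin collar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the near-boundary Birkhoff conjecture for symplectic billiards in smooth Radon curves. Let $D$ be a centrally symmetric $C^\infty$ strongly-convex domain whose symplectic billiard map has an invariant curve of $4$-periodic orbits. If a collar of one boundary of the phase-space, however thin, is foliated by continuous invariant curves, then $\partial D$ is an ellipse. In the theorem of Baracco, Bernardi and Nardi the foliation has to reach the $4$-periodic curve. We deduce the result from a theorem valid for all tables: integrability near the boundary forces $\partial D$ to be analytic, and its affine curvature either to be entire or to have a strip as natural domain of existence. The conjecture also follows for tables of constant width, for algebraic tables and for tables with meromorphic support function.
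\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a planar domain which is strongly-convex, that is, bounded by a closed curve of positive curvature. In the symplectic billiard of P. Albers and S. Tabachnikov \cite{AT}, a chord $xy$ of $\partial D$ is followed by the chord $yz$ for which $z-x$ is parallel to the tangent at $y$. This rule defines an area-preserving twist map $T$ of an open annulus $\mathcal P$. One boundary of $\mathcal P$ consists of the chords of length zero, and the other of the chords with parallel tangents at their ends.

By an \emph{invariant curve} we always mean a simple closed continuous $T$-invariant curve which is not null-homotopic. A \emph{foliated collar} is a region between a boundary of $\mathcal P$ and an invariant curve which is filled by pairwise disjoint invariant curves. For an ellipse the whole of $\mathcal P$ is foliated. The Birkhoff conjecture for symplectic billiards predicts that no other table has a foliated collar along the chords of length zero.

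The known results on this conjecture are of two kinds. The first kind descends from M. Bialy's Hopf-type theorem \cite{Bi} and from the work of M. Bialy and A.E. Mironov \cite{BM} on Birkhoff billiards. L. Baracco and O. Bernardi \cite{BB} showed that $\partial D$ is an ellipse if all of $\mathcal P$ is foliated. With A. Nardi \cite{BBN}, they reached the same conclusion for centrally symmetric tables with an invariant curve $\delta$ of $4$-periodic orbits, provided that a foliated collar extends all the way to $\delta$. They point out that their integral inequalities do not apply to smaller regions. The second kind is perturbative. In the spirit of \cite{ADK}, D. Tsodikovich \cite{Ts} proved that rationally integrable tables close to an ellipse are ellipses. For Birkhoff billiards, a proof of the near-boundary conjecture has recently been given in the preprints \cite{O1,O2}.

Our main result removes from the theorem of \cite{BBN} any assumption on the size of the foliated region, at the price of more smoothness.

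\begin{theorem}\label{main}
Let $D$ be a centrally symmetric $C^\infty$ strongly-convex domain. Assume that $T$ has an invariant curve $\delta$ of rotation number $1/4$ made of $4$-periodic orbits. If one of the two boundaries of $\mathcal P$ has a foliated collar, then $\partial D$ is an ellipse.
\end{theorem}

The centrally symmetric tables admitting such a curve $\delta$ are bounded by Radon curves, which depend on a functional parameter. Nothing is assumed about the dynamics between the collar and $\delta$, and $D$ need not be close to an ellipse.

Most of the proof uses neither the symmetry nor the curve $\delta$. We say that $D$ is \emph{rationally integrable near the boundary} if every sufficiently small positive rational number is the rotation number of an invariant curve made of periodic orbits. A foliated collar along the chords of length zero implies this property (Lemma \ref{rational}). We regard the affine curvature $k$ of $\partial D$ as a periodic function of the affine arc length $s$.

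\begin{theorem}\label{strip}
Let $D$ be a $C^\infty$ strongly-convex domain which is rationally integrable near the boundary. Then $\partial D$ is real-analytic. Moreover, either $k$ is entire, or $k$ is holomorphic in a strip $|\im s|<a$ and cannot be continued through any point of the boundary of this strip.
\end{theorem}

It follows that, unless $\partial D$ is an ellipse, the affine arc length parametrizes the whole complex continuation of $\partial D$ by a strip or by $\C$ (Proposition \ref{lift}). This is incompatible with many geometric structures.

\begin{corollary}\label{cor}
Let $D$ be as in Theorem \ref{strip}. Then $\partial D$ is an ellipse in each of the following cases.
\begin{itemize}
\item[$1.$] The polar body of $D$ with respect to some interior point is also rationally integrable near the boundary.
\item[$2.$] $D$ has constant width.
\item[$3.$] $\partial D$ is contained in an algebraic curve.
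\item[$4.$] The support function of $D$ extends meromorphically to $\C$.
\end{itemize}
\end{corollary}

Theorem \ref{main} is the self-polar instance of case $1$. We do not prove the conjecture for all tables. Theorem \ref{strip} reduces it to those whose affine curvature is entire and non-constant, or has the edges of a strip as natural boundary. Without a further hypothesis, we do not exclude these two cases.

The plan of the proof of Theorem \ref{strip} comes from \cite{O1}. There, analyticity is extracted from the rational invariant curves. The inner impacts of a finite orbit are then shown to be algebraic over the jets of its ends, by letting the impacts coalesce, and this is used to propagate analytic continuation. The statements of \cite{O1,O2} concern the Euclidean reflection law, so we prove everything we need for the symplectic one. The Fourier test of Section \ref{table} goes back to \cite{ADK}, and complex singularities were used for billiard rigidity in \cite{KS}. We rule out monodromy by time reversal and Galois theory (Lemma \ref{rat}). The last part of \cite{O1}, which removes natural boundaries, works with the Euclidean normal. Here it is replaced by polar duality.

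Section \ref{DS} describes the map near the boundary. In Sections \ref{table} and \ref{conj} we prove that the table and the invariant curves are analytic. Section \ref{alg} contains the algebraic core of the paper. Theorem \ref{strip} is proved in Section \ref{proofstrip}, and the remaining statements in Section \ref{end}.

\section{The dynamical system}\label{DS}

Write $\omega(u,v)=\det(u,v)$. After a dilation, $\partial D$ has a $2\pi$-periodic parametrization $\gamma$ with
$$\omega(\gamma',\gamma'')=1,\qquad \gamma'''=-k\gamma',\qquad k=\omega(\gamma'',\gamma''').$$
Thus $\gamma$ and $k$ extend holomorphically to the same simply connected domains, and $k$ is constant exactly for ellipses. An orbit is a sequence $(s_j)$ satisfying
\begin{equation}\label{law}
\omega\big(\gamma'(s_j),\gamma(s_{j+1})-\gamma(s_{j-1})\big)=0,
\end{equation}
that is, a critical point of the action $\sum\omega(\gamma(s_j),\gamma(s_{j+1}))$. Put $h_j=s_{j+1}-s_j$ and use $(s,h)=(s_0,h_0)$ as coordinates on $\mathcal P$. By \cite{AT}, $T$ preserves the form
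$$\omega(\gamma'(s),\gamma'(s+h))\,ds\wedge dh=(h+O(h^3))\,ds\wedge dh .$$
Since $\omega(\gamma'(s),\gamma(s+h)-\gamma(s))=h^2/2-k(s)h^4/24+O(h^5)$, for small steps \eqref{law} becomes
\begin{equation}\label{step}
h_j=h_{j-1}+h_{j-1}^4R(s_j,h_{j-1}).
\end{equation}
The function $R$ is smooth, and it is holomorphic near $(s,0)$ whenever $k$ is holomorphic near $s$. Formula \eqref{step} extends $T$ to small $h\le0$. The orbits with $h<0$ are the previous ones run backwards.

By Birkhoff's theorem \cite{KH}, an invariant curve is the graph of a Lipschitz function $h(s)$. The map $F(s)=s+h(s)$ is increasing, and $|F^n(s)-s-2\pi n\rho|\le2\pi$, where $\rho$ is the rotation number. We call the curve \emph{periodic} if it is made of periodic orbits. In this case the action of these orbits is a Lipschitz function of $s$ with zero derivative, hence a constant.

\begin{lemma}\label{rational}
\begin{itemize}
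\item[$(a)$] A foliated collar contains exactly one periodic curve for each rational number strictly between the rotation numbers of its edges.
\item[$(b)$] On a periodic curve of small rotation number $\rho$ we have $h=2\pi\rho+O(\rho^2)$. If $\rho=1/q$, then $h=2\pi/q+O(q^{-3})$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Let $p/q$ be such a rational number. By continuity, over each $s$ there is a point of the collar whose $q$-th iterate lies over $s+2\pi p$. This point belongs to an invariant graph, so it is periodic. It is unique, because the maps $F$ of two disjoint graphs are strictly ordered, and so are their iterates. These points form a compact invariant graph.

$(b)$ At some point of the curve $h=2\pi\rho$. By \eqref{step}, its orbit makes two turns with steps $2\pi\rho+O(\rho^3)$. As $F$ is increasing, $h=O(\rho)$ on the whole curve. Hence $F^n(s)=s+nh(s)+O(n^2\rho^4)$. Take $n\approx\rho^{-2}$ for the first claim and $n=q$ for the second.
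\end{proof}

In Sections \ref{table}--\ref{proofstrip}, $D$ satisfies the hypotheses of Theorem \ref{strip}.

\section{Analyticity of the table}\label{table}

\begin{proposition}\label{analytic}
The curve $\partial D$ is real-analytic.
\end{proposition}

We approximate $\partial D$ by analytic curves on strips which do not collapse. For $\sigma\le1$, call \emph{$\sigma$-model} a $2\pi$-periodic curve $\Lambda$ with the following properties. It is real and $C^2$-close to $\gamma$ on $\R$. It is holomorphic on $|\im s|<\sigma$, where its derivatives of order $\le45$ are bounded by a fixed constant. Finally, $\omega(\Lambda',\Lambda'')$ is a constant $c$.

Given a model, $\partial D$ is parametrized by $\Lambda+n\Lambda''$. Here $\|n\|_{C^{40}}\le C$, and $\sup|n|$ is comparable to the distance between the two curves. Constants are independent of $\Lambda$ and $\sigma$, and hats denote Fourier coefficients.

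\begin{lemma}\label{fourier}
Let $\eta=\|n\|_{C^2}$. If $q$ is large, $q\sigma\ge1$ and $\eta\le q^{-2}$, there is a periodic function $b_q$, holomorphic and bounded by $C/q$ on $|\im s|<\sigma-Cq^{-2}$, such that
$$|\hat n(q)+\widehat{b_qn}(q)|\le C\,(e^{-q\sigma}+q^7\eta^2).$$
\end{lemma}

\begin{proof}
Put $t=2\pi/q$. We look for an orbit segment of $\Lambda$ of the form $s_j=x+jt+u_j$, with $u_0=u_q=0$. By \eqref{step} for $\Lambda$, the equations are
$$u_{j+1}-2u_j+u_{j-1}=h_{j-1}^4R(s_j,h_{j-1}),\qquad 0<j<q.$$
By Taylor's formula, $R$ and its first derivatives are uniformly bounded as long as the points involved stay in the strip. Inverting the second difference costs a factor $Cq^2$ on $u_j$ and a factor $Cq$ on $u_j-u_{j-1}$. We obtain a contraction, of ratio $O(t^2)$, of the set
$$|u_j|\le C_1t^2,\qquad |u_j-u_{j-1}|\le C_1t^3,$$
for any large fixed $C_1$. Its fixed point is holomorphic for $|\im x|<\sigma-Ct^2$, and differentiating the equations gives $\partial_xu_j=O(t^2)$. The action $W(x)=\sum_{j=0}^{q-1}\omega(\Lambda(s_j),\Lambda(s_{j+1}))$ is periodic and bounded on this strip. Hence $|\hat W(q)|\le Ce^{-q\sigma}$.

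For real $x$, let $(s_j^*)$ be the orbit of $\Lambda+n\Lambda''$ which starts at $x$ and lies on the periodic curve of rotation number $1/q$. The normalized affine arc length of this curve has derivative $1+O(\eta)$. By Lemma \ref{rational}$(b)$, $(s_j^*)$ therefore belongs to the set above. It solves the same equations with an error $O(q\eta)$, so $s_j^*-s_j=O(q^3\eta)$. Since $(s_j)$ is critical for $\Lambda$, the action of $(s_j^*)$ equals
$$W(x)+\sum_{j=0}^{q-1}\lambda_j(x)\,n(s_j(x))+O(q^7\eta^2),$$
where $s_{-1}=s_{q-1}-2\pi$ and
$$\lambda_j=\omega\big(\Lambda''(s_j),\Lambda(s_{j+1})-\Lambda(s_{j-1})\big)=-2ct\,(1+O(t)).$$

This action does not depend on $x$. Multiply by $e^{-iqx}$, integrate, and substitute $s=s_j(x)$ in the $j$-th term. On a strip narrower by $Ct^2$ we have $dx=(1+O(t^2))\,ds$ and $e^{-iqx}=e^{-iqs}(1+O(t))$. The lemma follows after division by $-2ctq=-4\pi c$.
\end{proof}

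\begin{proof}[Proof of Proposition \ref{analytic}]
Let $\Lambda$ be a $\sigma$-model with $\sup|n|\le\eps$, where $\eps$ and $\sigma$ are small. Let $0<\kappa\le\sigma/4$ be such that $(\kappa/\sigma)\log(1/\eps)$ is large. We claim that
\begin{equation}\label{weight}
|\hat n(q)|\le C\mu(q),\qquad \mu(q):=\min\big(\eps,\max(e^{-(\sigma-\kappa)|q|},\eps^{3/2})\big).
\end{equation}
Let $X=\sup|\hat n|/\mu$, which is finite, and let $Q=\eps^{-1/20}$. For $|q|\le\sigma^{-1}\log(1/\eps)$ we have $\mu(q)=\eps$, so the bound is clear. For $|q|>Q$ it follows from $|\hat n(q)|\le C|q|^{-40}$.

For the remaining $q>0$, Lemma \ref{fourier} applies. Indeed, interpolation gives $\eta\le C\eps^{19/20}$, and so $q^7\eta^2\le\eps^{3/2}$. Since $\mu(l)\le e^{(\sigma-\kappa)|q-l|}\mu(q)$, we get
$$|\hat n(q)|\le C\mu(q)+\frac Cq\,X\mu(q)\sum_{l\in\Z}e^{-\kappa|l|/2}\le C\mu(q)+\frac{C}{q\kappa}X\mu(q).$$
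As $q\kappa$ is large and $n$ is real, \eqref{weight} follows.

Let $\tilde n$ be the Fourier truncation of $n$ at the frequency $N$ defined by $e^{-(\sigma-\kappa)N}=\eps^{3/2}$. Then $|n-\tilde n|\le CQ\eps^{3/2}$ on $\R$, while
\begin{equation}\label{head}
|\tilde n|\le C\sigma^{-1}\log(1/\eps)\,\eps^{\kappa/\sigma}\qquad\text{on }|\im s|\le\sigma-2\kappa .
\end{equation}
Suppose that the right-hand side of \eqref{head} is at most $\kappa^{50}$. Reparametrize $\Lambda+\tilde n\Lambda''$ proportionally to its affine arc length. By Cauchy's estimates, the new curve differs from $\Lambda$ by $O(\kappa)$, together with $45$ derivatives, on $|\im s|<\sigma-3\kappa$. Its function $n$ is bounded by $\eps^{4/3}$.

To start the iteration, truncate the Fourier series of $\gamma$ at the frequency $1/(2\sigma_0)$ and reparametrize in the same way. As $\gamma$ is $C^\infty$, for small $\sigma_0$ this gives a $\sigma_0$-model with $\sup|n|\le\eps_0:=\sigma_0^{6000}$. Set
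$$\eps_{j+1}=\eps_j^{4/3},\qquad \kappa_j=\frac{\sigma_0}{100}\Big(\frac9{10}\Big)^j,\qquad\sigma_{j+1}=\sigma_j-3\kappa_j .$$
Then $\sigma_j\ge\sigma_0/2$ and $\eps_j^{\kappa_j/\sigma_j}\le\sigma_0^{60(6/5)^j}$. Hence all the requirements hold at every step if $\sigma_0$ is small. The models converge on $|\im s|<\sigma_0/2$ to a regular parametrization of $\partial D$.
\end{proof}

\section{Analyticity of the invariant curves}\label{conj}

\begin{proposition}\label{S}
There is a function $S(\theta,t)=\theta+O(t^2)$, holomorphic for small $|\im\theta|$ and $|t|$, such that $S-\theta$ is $2\pi$-periodic in $\theta$, $S$ is even in $t$, and $s_j=S(\theta+jt,t)$ satisfies \eqref{step}.
\end{proposition}

We use a Newton scheme in which the periodic curves cancel the small divisors. For an integer $m\neq0$, put $E_m(t)=\max(1,|e^{imt}|)$.

\begin{lemma}\label{div}
Let $0<\kappa<\sigma\le1$. Let $\varphi$ be holomorphic on $|t|<\sigma$, with $|\varphi|\le AE_m$, and suppose that $|\varphi|\le\eta$ at the zeros of $e^{imt}-1$ in this disc. Then $\varphi=(e^{imt}-1)\psi+\varphi^*$, where $\varphi^*$ is entire,
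$$|\varphi^*|\le C|m|\eta E_m,\qquad\text{and}\qquad |\psi|\le C\kappa^{-1}(A+|m|\eta)\quad\text{on }|t|<\sigma-\kappa.$$
\end{lemma}

\begin{proof}
Take $\varphi^*(t)=\sum\varphi(t_p)\frac{e^{imt}-1}{im(t-t_p)}$, summed over the $O(|m|)$ zeros $t_p$ in the disc. Then $\psi$ is holomorphic. Outside the discs of radius $\frac12\min(\kappa,1/|m|)$ around the zeros we have $|e^{imt}-1|\ge c\kappa E_m$. Inside them we use the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{S}]
\emph{Preparation.} Let $T_0(\theta,t)=(\theta+t,t)$. For every $M$ there are analytic coordinates $(\theta,t)=(s+O(h^2),h+O(h^3))$ in which $T=T_0+O(t^M)$, as in \cite{La}. Indeed, suppose that the leading terms of $T-T_0$ are $(A(\theta)t^m,B(\theta)t^{m+1})$, with $m\ge3$. The coordinates $(\theta+u(\theta)t^{m-1},t+v(\theta)t^m)$ change $A$ into $A+u'-v$ and $B$ into $B+v'$. The mean of $B$ vanishes, since otherwise there would be no periodic orbits with small $t>0$. So both terms can be removed.

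Consider the domains
$$P_\sigma=\{|\im\theta|<\sigma,\ |t|<\sigma\},\qquad D_\sigma=P_\sigma\cap T_0^{-1}P_\sigma .$$
If $|f|\le A$ on $D_\sigma$, the Fourier coefficients of $f$ in $\theta$ satisfy
\begin{equation}\label{size}
|f_m(t)|\le Ae^{-|m|\sigma}E_m(t).
\end{equation}
Conversely, \eqref{size} gives $|f|\le CA/\kappa$ on $D_{\sigma-\kappa}$. Without the factor $E_m$, it gives the same bound on $P_{\sigma-\kappa}$.

Fix a small absolute constant $\beta>0$, then a large $M$, and then a small $r$. At each step of the scheme we have $r/2\le\sigma\le r$, $\eps\le r^{M-1}$ and $\kappa=\eps^\beta$. We also have real-analytic coordinates on $P_\sigma$ such that:
\begin{itemize}
\item[$(i)$] $T=T_0+(f,g)$, with $|f|,|g|\le\eps$ on $D_\sigma$;
\item[$(ii)$] the invariant form is $w\,d\theta\wedge dt$, with $|w-t|\le r/10$ on $P_\sigma$;
\item[$(iii)$] for $t_0\in2\pi\Q$ with $|t_0|\le\sigma-\kappa$, the periodic curve of rotation number $t_0/2\pi$ lies in $|t|<\sigma$.
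\end{itemize}
In $(iii)$ we include the circle $h=0$ and the reversed curves. At their $q$-periodic points $\det DT^q=1$.

Along such a curve, $n$ steps advance $\theta$ both by $nt+O(n^2\eps)$ and by $nt_0+O(1)$. Taking $n\approx\eps^{-1/2}$, we see that on the curve
\begin{equation}\label{near}
|t-t_0|\le C\eps^{1/2}.
\end{equation}
We start with $\sigma=r$ and $\eps=r^{M-1}$. Property $(iii)$ then follows from Lemma \ref{rational}$(b)$ and from \eqref{near}, applied on $|t|<2r$.

Below, $O^*(\eps^j)$ denotes a bound $\kappa^{-C}\eps^j$, valid after decreasing $\sigma$ by $C\kappa$, with $C$ independent of $\beta$. For the $m$-th Fourier coefficient, the bound includes the factor $e^{-|m|\sigma}$.

\emph{Resonances.} Let $1\le q\le\kappa^{-2}$ and $t_0\in\frac{2\pi}q\Z$, with $|t_0|\le\sigma-\kappa$. For $|\im\theta|<\sigma-\kappa$ and $|t-t_0|\le\kappa^4$, the first coordinate of $T^q(\theta,t)$ is $\theta+qt+O(q^2\eps)$. By Rouch\'e's theorem, it equals $\theta+qt_0$ for exactly one value $t=t(\theta)$. This function is holomorphic, and $t(\theta)=t_0+O(q\eps)$.

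For real $\theta$, the point $(\theta,t(\theta))$ lies on the periodic curve, by \eqref{near}. By the identity theorem it is $q$-periodic, with $\det DT^q=1$, for complex $\theta$ too. Thus $g$ and $\log\det DT$ have zero sum along its orbit. This orbit is $(\theta+jt_0,t_0)+O^*(\eps)$, and $\log\det DT=f_\theta+g_t-g_\theta+O^*(\eps^2)$. Taking Fourier coefficients, we find for $m=\pm q$
\begin{equation}\label{res}
g_m(t_0)=O^*(\eps^2),\qquad imf_m(t_0)+g_m'(t_0)=O^*(\eps^2).
\end{equation}
The case $q=1$, $t_0=0$ also gives $g_0(0)=O^*(\eps^2)$.

\emph{The mean of $g$.} The identity $(w\circ T)\det DT=w$ gives $w\circ T_0-w=O^*(\eps)$. Lemma \ref{div}, with $\eta=0$, shows that $w-w_0(t)=O^*(\eps)$, where $w_0$ is the mean of $w$. Now expand the same identity to first order and average in $\theta$. The result is $(w_0g_0)'=O^*(\eps^2)$, hence $w_0g_0=O^*(\eps^2)$. By $(ii)$ and the maximum principle, $g_0=O^*(\eps^2)$.

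\emph{The step.} For $0<|m|\le\kappa^{-2}$, apply Lemma \ref{div} to $g_m$ and call the quotient $v_m$. At each zero $t_0$ we have $imv_m(t_0)=g_m'(t_0)+O^*(\eps^2)$. So $v_m+f_m=O^*(\eps^2)$ there, by \eqref{res}. Apply the lemma to $v_m+f_m$ and call the quotient $u_m$.

Set $v_0=-f_0$, and let all other coefficients of $u$ and $v$ be zero. The modes of $f$ and $g$ with $|m|>\kappa^{-2}$ are $O^*(\eps^2)$ in total. Thus $u$ and $v$ are real-analytic and $O^*(\eps)$ on $P_\sigma$, and on $D_\sigma$
$$v\circ T_0-v=g+O^*(\eps^2),\qquad u\circ T_0-u=v+f+O^*(\eps^2).$$
With $H=\mathrm{id}+(u,v)$ we obtain $H^{-1}TH=T_0+O^*(\eps^2)$.

If $\beta$ is small, this gives $(i)$ with $\eps^{3/2}$ and $\sigma-C\kappa$ in place of $\eps$ and $\sigma$. Property $(iii)$ persists by \eqref{near}. If $M$ is large, the total changes of $\sigma$ and $w$ are $o(r)$, so $(ii)$ persists as well.

\emph{Conclusion.} The changes of coordinates converge on $P_{r/2}$ to a conjugacy between $T_0$ and $T$. Let $S=\sum S_n(\theta)t^n$ be its $s$-component. After a translation of $\theta$ depending on $t$, the function $S-\theta$ has zero mean. Equation \eqref{step} reads
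\begin{equation}\label{Seq}
S(\theta+t,t)-2S(\theta,t)+S(\theta-t,t)=h^4R(S,h),\qquad h=S(\theta,t)-S(\theta-t,t).
\end{equation}
It gives $S_0=\theta$ and $S_1=0$, and it expresses $S_n''$ through the previous coefficients. So the normalized solution is unique. Since \eqref{law} is reversible, $S(\theta,-t)$ is another normalized solution, and therefore $S$ is even.
\end{proof}

\section{Two algebraic lemmas}\label{alg}

Put $\Gamma=\gamma\circ S$ and $\Gamma_j(\theta,t)=\Gamma(\theta+jt,t)=(x_j,y_j)$, in linear coordinates for which $\gamma'(0)$ is not vertical. If $g_j$ is the slope of the tangent at $\Gamma_j$, then
\begin{equation}\label{chain}
dy_j=g_j\,dx_j,\qquad y_{j+1}-y_{j-1}=g_j\,(x_{j+1}-x_{j-1}),\qquad dg_j\wedge dg_{j+1}\neq0 .
\end{equation}

Let $\mathcal K$ be the field of formal Puiseux series in $t$ whose coefficients are formal Puiseux series in $\theta$. It is algebraically closed and carries the derivations $\partial_\theta$, $\partial_t$. Let $K_j\subset\mathcal K$ be the field generated over $\C$ by $x_j$, $y_j$ and all their partial derivatives. Products such as $K_iK_j$ denote composita, and $K_{\le n}$ is the compositum of the $K_j$ with $j\le n$.

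The substitutions $\theta\mapsto\theta+t$ and $t\mapsto-t$ extend to automorphisms $\tau$ and $\iota$ of $\mathcal K$. We have $\tau\Gamma_j=\Gamma_{j+1}$ and $\iota\Gamma_j=\Gamma_{-j}$, hence $\tau K_j=K_{j+1}$ and $\iota K_j=K_{-j}$.

\begin{lemma}\label{algebraic}
For $1\le j\le N$, the coordinates of $\Gamma_j$ are algebraic over $K_{-1}K_0K_{N+1}$, and also over $K_0K_{N+1}K_{N+2}$.
\end{lemma}

\begin{proof}
The second claim follows from the first by applying $\tau^{N+1}\iota$.

\emph{A finite system.} Fix a base point $(\theta_0,t_0)$ near the origin, with $t_0\ne0$. Take as unknowns $N$ formal curves $y=\varphi_j(x)$, each given by a point $\xi_j$ and by the derivatives $\varphi_j^{(i)}(\xi_j)$. We ask for formal maps $P_j=(X_j,\varphi_j(X_j))$, with $X_j(\theta_0,t_0)=\xi_j$, such that
$$\Gamma_{-1},\ \Gamma_0,\ P_1,\dots,P_N,\ \Gamma_{N+1}$$
obeys the reflection law at the indices $0,\dots,N$.

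The table provides one solution, and near it consecutive tangents are not parallel. So the laws at $0,\dots,N-1$ determine successively the non-constant Taylor coefficients of $X_1,\dots,X_N$. Those of order $<J$ are rational functions of the unknowns with $i\le J$ and of the $J$-jets of $\Gamma_{-1}$ and $\Gamma_0$.

Let $(\Sigma_J)$ be the system formed by the $N+1$ laws at the base point and by the Taylor coefficients of orders $1,\dots,J-1$ of the law at $N$. It is rational in the unknowns with $i\le J$ and in the $J$-jets of $\Gamma_{-1}$, $\Gamma_0$, $\Gamma_{N+1}$.

It suffices to find $J$ such that the solution given by the table is isolated for all base points in an open set. Indeed, consider the Zariski closure of the image of the holomorphic map which sends a base point to the end jets and to this solution. It is irreducible, and its projection to the end jets has a fibre with an isolated point. Hence the projection is generically finite onto its image, which is the required algebraicity.

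Now make the substitution $(\theta,t)\mapsto(\theta_0+t_0\theta,t_0t)$. In the plane, use the affine coordinates
$$P\mapsto\Big(\frac{x(P)-x(\gamma(\theta_0))}{t_0\,x(\gamma'(\theta_0))},\ \frac{\omega(\gamma'(\theta_0),P-\gamma(\theta_0))}{t_0^2}\Big).$$
These changes respect $(\Sigma_J)$. As $t_0\to0$, the table tends to the parabola $y=x^2/2$ and $x_j$ tends to $\theta+jt$, with base point $(0,1)$. By upper semicontinuity of the dimension of fibres, it is enough to treat this limit.

\emph{The parabola.} Write $\varphi_j=x^2/2+n_j(x)$, with $n_j=0$ for $j\notin\{1,\dots,N\}$, and let $h_j=X_{j+1}-X_j$. The conditions are $X_0=\theta$, $h_{-1}=t$, and
\begin{gather}
h_j^2-h_{j-1}^2=2(h_j+h_{j-1})\,n_j'(X_j)-2n_{j+1}(X_{j+1})+2n_{j-1}(X_{j-1}),\quad 0\le j\le N,\label{par}\\
h_0+\dots+h_N=(N+1)\,t.\label{close}
\end{gather}
Linearize at $n=0$, multiply the $j$-th equation by $N+1-j$ and add. This eliminates the $h_j$ and leaves
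$$L(n):=\sum_{j=1}^N\big[(N+1-j)\,t\,n_j'(\theta+jt)-n_j(\theta+jt)\big]=0 .$$

For large $J$, the $N$ polynomials $(\theta+j(t-1))^{J-1}$ are linearly independent. Hence the equations of order $J-1$ have rank $N$ in the top unknowns $\varphi_j^{(J)}(\xi_j)$. So the germ of the solution set of $(\Sigma_J)$ embeds in that of $(\Sigma_{J-1})$, and this decreasing sequence of analytic germs stabilizes.

Suppose that the limit is not a point. Then it contains a non-constant analytic arc, which gives a formal solution of \eqref{par}--\eqref{close} of the form
$$n_j=\sum_{m\ge\mu}\eps^mn_{j,m},\qquad n_{j,m}\in\C[[x-j]],$$
where $\mu\ge1$ and not all the $n_{j,\mu}$ vanish.

All the $n_{j,m}$ are polynomials. Indeed, if this holds for the orders below $m$, the equations at order $m$ say that $L(n_{\cdot,m})\in\C[\theta,t,t^{-1}]$. With $D_i=\partial_t-i\partial_\theta$, the operator $D_j\prod_{i\ne j}D_i^2$ sends $L(n_{\cdot,m})$ to a non-zero multiple of $n_{j,m}^{(2N-1)}(\theta+jt)$. Setting $t=1$ proves the claim.

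Put $z=\eps^\mu/t^2$ and $b_j=h_j/t$. After division by $t^2$, the equations \eqref{par} have a unique solution $b_j=1+O(z)$ in $\C[\theta,t][[z,\eps]]$. At $t=\eps=0$ it satisfies
$$b_j^2=1-2z(\nu_j+\nu_{j+1}),\qquad \nu_j=n_{j,\mu}(\theta).$$
Under the substitution $z=\eps^\mu/t^2$, the only monomial in $z,\eps,t$ which becomes $\eps^{\mu i}t^{-2i}$ is $z^i$. Therefore \eqref{close} implies
$$\sum_{j=0}^N\sqrt{1-2z(\nu_j+\nu_{j+1})}=N+1 .$$
All the positive power sums of the quantities $\nu_j+\nu_{j+1}$ thus vanish, and so do these quantities. Since $\nu_0=0$, every $\nu_j$ is zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{rat}
For $1\le j\le N$, the coordinates of $\Gamma_j$ belong to $K_{\le0}K_{\ge N+1}$.
\end{lemma}

\begin{proof}
The derivatives of an element which is algebraic over a differential field lie in the extension it generates. So, by Lemma \ref{algebraic}, the compositum of all the $K_j$ is a finite extension of $K_{\le0}K_{\ge N+1}$.

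Suppose that this extension is not trivial. Then it has an embedding $\phi\neq\mathrm{id}$ into $\mathcal K$ over the ground field, and $\phi$ commutes with the derivations. The points $Q_j=\phi(\Gamma_j)$ satisfy \eqref{chain}, with slopes $\phi(g_j)$. After conjugating by a power of $\tau$, we may assume that the first index with $Q_j\ne\Gamma_j$ is $1$. Let $m$ be the last one.

\emph{Step 1: $Q_1$ is invariant under time reversal.} Put
$$s=S(\theta,t),\qquad u=\omega(\gamma'(s),\Gamma_{\pm1}-\Gamma_0)=t^2/2+\cdots .$$
Both series are even in $t$. We may view $\mathcal K$ as the field of Puiseux series in $u$ whose coefficients are Puiseux series in $s$.

The points $\Gamma_{-1}$, $\Gamma_1$ and $Q_1$ lie on one line parallel to $\gamma'(s)$. So each of them has the form $\gamma(s)+\xi\gamma'(s)+u\gamma''(s)$, with $\xi\in\mathcal K$. Each of them also satisfies $dx\wedge dy=0$, which reads
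\begin{equation}\label{burgers}
\xi\,\partial_u\xi=1-k(s)u+\partial_s\xi .
\end{equation}

Let $c(s)u^\lambda$ be the leading term of a solution. If $\lambda<0$, the term of order $2\lambda-1$ on the left is not balanced. If $\lambda>0$, then $\lambda=1/2$ and $c=\pm\sqrt2$. For each sign there is at most one solution: a difference of order $\nu>1/2$ would produce a term of order $\nu-1/2$ on the left only. These two solutions are $\Gamma_1$ and $\Gamma_{-1}$.

Now $Q_1\ne\Gamma_1$, and $Q_1\neq\phi(\Gamma_{-1})=\Gamma_{-1}$. So $\lambda=0$ for $Q_1$. If $\nu$ were the least non-integer exponent in $\xi$, the power $u^{\nu-1}$ would again appear on the left only. Hence $\xi$ is a power series in $u$, and $\iota Q_1=Q_1$.

\emph{Step 2: $\Gamma_1$ is algebraic over the past.} The embedding $\phi$ fixes $K_0K_{m+1}K_{m+2}$, so $Q_1$ is algebraic over this field by Lemma \ref{algebraic}. Applying $\iota$, we see that $Q_1$ is algebraic over $K_0K_{-m-1}K_{-m-2}\subset K_{\le0}$. As $\phi$ fixes $K_{\le0}$, the same is true of $\Gamma_1$. Therefore the degree
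$$d=[K_{\le n+1}:K_{\le n}]$$
is finite, and by means of $\tau$ it is independent of $n$. Since $\phi$ moves $\Gamma_1$, we have $d\ge2$.

\emph{Step 3: $\Gamma_{m+1}$ is the intersection of two known lines.} It lies on the line through $\Gamma_{m-1}$ with slope $g_m$, and on the line through $Q_{m-1}$ with slope $\phi(g_m)$.

These slopes are different. Otherwise, a non-zero combination of $\partial_\theta$ and $\partial_t$ which kills $g_m$ would kill both $\Gamma_m$ and $Q_m$, by the first equation in \eqref{chain} and its exterior derivative. It would then kill the slope of $Q_m-\Gamma_m\neq0$. This slope is $g_{m+1}$, by the reflection law at $m+1$, and we would contradict $dg_m\wedge dg_{m+1}\ne0$. Consequently
\begin{equation}\label{meet}
K_{\le m+1}\subset K_{\le m}\,\phi(K_{\le m}).
\end{equation}

\emph{Step 4: conclusion.} Let $\mathcal L\subset\mathcal K$ be the normal closure of $K_{\le m}$ over $K_{\le0}$. It is a finite extension. Suppose that $K_{\le n+m}\subset\mathcal L$ for some $n\ge0$. The embedding $\tau^n\phi\tau^{-n}$ fixes $K_{\le0}$, so it maps $K_{\le n+m}$ into $\mathcal L$. Applying $\tau^n$ to \eqref{meet}, we get $K_{\le n+m+1}\subset\mathcal L$. By induction, $d^n\le[\mathcal L:K_{\le0}]$ for every $n$. This is absurd.
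\end{proof}

Each relation given by these two lemmas is a polynomial identity among finitely many derivatives of the $\Gamma_j$. All the $\Gamma_j$ are real-analytic on a common set $\R\times(-r,r)$. So the identities hold there, and they persist under analytic continuation.

\section{Proof of Theorem \ref{strip}}\label{proofstrip}

We use the following theorem of Hartogs and Levi, see \cite{Siu}. Let $f(z,t)$ be holomorphic near $\{0\}\times\{|t|<r\}$. Let $\varrho(t)$ be the supremum of the radii $\varrho\le1$ such that $f$ extends holomorphically (respectively, meromorphically) to a neighborhood of $\{|z|<\varrho\}\times\{t\}$. Then $\log\varrho(t)$ is superharmonic.

A segment with countably many points removed is not thin at its endpoints \cite[Section 3.8]{Ra}. Hence, if $\varrho=1$ on such a set ending at $0$, then $\varrho(0)=1$. Composing with a Riemann map, we obtain the next statement.

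\begin{lemma}\label{HL}
Let $U\subset\C$ be an open rectangle meeting $\R$. Suppose that $\Gamma$ extends holomorphically (respectively, meromorphically) to a neighborhood of $U\times\{t\}$, for all but countably many $t$ in a segment ending at $0$. Then the same holds for $t=0$.
\end{lemma}

By Proposition \ref{analytic}, $k$ is holomorphic in a maximal strip $|\im s|<a$. Assume, for a contradiction, that $a<\infty$ and that $k$ continues through a boundary point. As $k$ is real, we may take this point to be $x_0+ia$. Then, for some $\eps>0$, $\gamma$ is holomorphic near the closure of
$$V=\{|\re\theta-x_0|<\eps,\ -\eps<\im\theta<a+\eps\}.$$

\emph{Step 1: continuation along $V$.} Let $t$ be small, on or very near the positive imaginary axis. Every $\theta\in V$ has the form $\theta'+nt$, with $\theta'$ near $\R$ and $|n|\le C/|t|$. The orbit defined by $S$ at $\theta'$ starts with $s_0=\theta'+O(t^2)$ and $h_0=t+O(t^3)$. By \eqref{step} it satisfies $s_j=\theta'+jt+O(t^2)$ up to $j=n$, and so it stays where $\gamma$ is holomorphic.

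Setting $S(\theta,t)=s_n$ continues $S$, and hence $\Gamma$, to a neighborhood of $V\times\{t\}$. By Lemma \ref{HL}, after decreasing $\eps$ and $r$, the map $\Gamma$ is holomorphic on $(V+2\pi\Z)\times\{|t|<r\}$. We may assume that $r<\eps/10$.

\emph{Step 2: continuation to the whole strip.} For each $j$ and $N$, take the minimal polynomials of $x_j$ and $y_j$ over $K_{-1}K_0K_{N+1}$, and clear denominators. The product $\Delta_{j,N}$ of their leading coefficients and discriminants is a non-zero analytic function on $\R\times(-r,r)$.

Fix $t\in(0,r)$ such that $t/\pi$ is irrational and no $\Delta_{j,N}(\cdot,t)$ vanishes identically. This excludes only countably many values. Let $b>0$ be the largest height such that $\Gamma$ extends meromorphically to a neighborhood of $\{0\le\im\theta<b\}\times\{t\}$. We claim that $b\ge a+\eps$.

Suppose not, and let $\im\theta_1=b$. Choose $1\le j\le N$ such that the three points
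$$\theta_1-(j+1)t,\qquad\theta_1-jt,\qquad\theta_1+(N+1-j)t$$
lie in $V+2\pi\Z$. Then the coordinates of $\Gamma$ solve polynomial equations whose coefficients are holomorphic in a full neighborhood of $(\theta_1,t)$. Where $\Delta_{j,N}\neq0$ the roots are simple, and $\Gamma$ continues holomorphically. It follows that $\Gamma$ continues through every point of the line $\im\theta=b$, with finitely many exceptions modulo $2\pi$.

Let $\theta_*$ be one of the exceptions. Since $t/\pi$ is irrational, $\theta_*+jt$ is exceptional for finitely many $j$ only. Thus, for some $N$, all the $\Gamma_j$ with $|j|>N$ are holomorphic near $(\theta_*,t)$. By Lemma \ref{rat} and a shift of indices, $\Gamma_0$ is a rational function of finitely many of their derivatives. So $\Gamma$ is meromorphic near $(\theta_*,t)$ as well. By periodicity $b$ is not maximal, and the claim is proved.

Lemma \ref{HL} now shows that $\Gamma$ is meromorphic near $(\theta_1,0)$ whenever $\im\theta_1=a$. In particular $\gamma=\Gamma(\cdot,0)$ is meromorphic on this line. By the maximality of $a$, it has a pole there. We translate $\theta$ so that the pole is at $0$.

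\emph{Step 3: the pole is impossible.} After a complex affine change of coordinates, the components of $\gamma$ have non-zero orders $\alpha<\beta$ at $0$, with $\alpha<0$. As $\omega(\gamma',\gamma'')$ is a non-zero constant, $\alpha+\beta=3$. Hence $\beta>0$ and $k=O(\theta^{-2})$.

By scaling, the coefficient of $h^l$ in $h^4R(s,h)$ is a differential polynomial in $k$ of weight $l-1$, where $k^{(i)}$ has weight $i+2$. So it is $O(s^{1-l})$. Equation \eqref{Seq} then gives, by induction on $n\ge2$,
$$S_n''=O(\theta^{-1-n}),\qquad S_n=O(\theta^{1-n})$$
as $\theta\to0$ non-tangentially inside the strip. Therefore the two components of $\Gamma$ contain only monomials $\theta^it^n$ with $i+n\ge\alpha$ and $i+n\ge\beta$, respectively.

Let $X$ and $Y$ be their homogeneous parts of degrees $\alpha$ and $\beta$. They are non-constant in $\theta$, as one sees at $t=0$. They are also rational functions. Indeed, if a component of $\Gamma$ equals $A/B$ with $A$ and $B$ holomorphic, then its lowest part is the quotient of the lowest parts of $A$ and $B$.

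The lowest part of $\omega(\Gamma_\theta,\Gamma_t)=0$, together with Euler's identity, gives $\alpha XY_\theta=\beta YX_\theta$. Set $t=1$. Then $Y^\alpha/X^\beta$ is a non-zero constant, and the lowest part of the reflection law becomes
\begin{equation}\label{hom}
\alpha X(\theta)\big(Y(\theta+1)-Y(\theta-1)\big)=\beta\,Y(\theta)\big(X(\theta+1)-X(\theta-1)\big).
\end{equation}
The zeros and poles of $X$ in $\C$ form a finite non-empty set, which is the same for $Y$. Since $\alpha<0<\beta$, at each point of this set exactly one of the two functions has a pole. Let $\theta_2$ be a point of the set with least real part. At $\theta=\theta_2-1$, one side of \eqref{hom} has a pole and the other is finite. This contradiction proves Theorem \ref{strip}. \hfill$\Box$

\section{Proofs of Corollary \ref{cor} and Theorem \ref{main}}\label{end}

Let $\mathcal A=\{|\im s|<a\}$, with $0<a\le\infty$, be the domain of $k$ given by Theorem \ref{strip}. The curve $\gamma:\mathcal A\to\C^2$ is a holomorphic immersion.

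\begin{proposition}\label{lift}
Let $D$ be as in Theorem \ref{strip}, and suppose that $\partial D$ is not an ellipse. Let $\mathcal X$ be a simply connected Riemann surface and $B:\mathcal X\to\C^2$ a non-constant meromorphic map. If $B=\gamma\circ f$ for some holomorphic germ $f$, then $f$ extends to a holomorphic map $\mathcal X\to\mathcal A$. In particular, $B$ has no poles.
\end{proposition}

\begin{proof}
In a local coordinate $z$ we have $f'^3=\omega(B',B'')$. So $f$ continues, as a locally univalent function, along every path which avoids the poles of $B$ and the zeros of $\omega(B',B'')$. Its values stay in $\mathcal A$. Otherwise, at the first exit, $B\circ f^{-1}$ would continue $\gamma$ through a point of $\partial\mathcal A$, against Theorem \ref{strip}.

Let $z=0$ be one of the excluded points. On the universal cover of a punctured disc, $f'$ is $z^{n/3}$ times a holomorphic unit, for some $n\in\Z$.

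Suppose that $n>-3$. Then $f$ has a limit $s_0$ and takes all the values in a punctured neighborhood of $s_0$. Hence $s_0\in\mathcal A$. As $\gamma$ is an embedding near $s_0$, the function $f$ is single-valued and extends holomorphically to $z=0$.

Suppose that $n\le-3$. Then $f$ behaves like a multiple of $\log z$ or of a negative power of $z$. Its image contains a half-plane, so $\mathcal A=\C$. The slope of $\gamma'$ has Schwarzian derivative $2k$. If $g$ is the slope of $B'$, it follows that
$$2k(f)f'^2=\{g,z\}-\{f,z\}=O(z^{-2}).$$
So $k\circ f$ is bounded, and $k$ is bounded on a half-plane. Being periodic and real on $\R$, it is bounded on $\C$. Then $k$ is constant, which we have excluded.

Thus $f$ continues along all paths in $\mathcal X$, and the monodromy theorem applies.
\end{proof}

We shall also use an elementary remark. Let $f$ be a biholomorphism between two strips of the form $\mathcal A$ which is real and increasing on $\R$. Then $f$ is affine. If moreover $f(s+2\pi)=f(s)+2\pi$, then $f$ is a translation.

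\begin{proof}[Proof of Corollary \ref{cor}]
In each case we assume that $\partial D$ is not an ellipse and derive a contradiction.

$1.$ Put the origin at the given point and let $\chi=\omega(\gamma,\gamma')$. Up to a rotation, the boundary of the polar body is $B=\gamma'/\chi$, and it is not an ellipse either. One computes
$$B'=-\gamma/\chi^2,\qquad\omega(B',B'')=\chi^{-3}.$$
Let $\gamma^\circ$ be the $2\pi$-periodic parametrization of this curve proportional to affine arc length, and let $\mathcal A^\circ$ be its strip. On $\R$ we have $B=\gamma^\circ\circ f$, where $f'$ is a constant multiple of $1/\chi$ and $f(s+2\pi)=f(s)+2\pi$.

The map $B$ is meromorphic on $\mathcal A$. By Proposition \ref{lift} for the polar body, $f$ extends to a map $\mathcal A\to\mathcal A^\circ$. Polarity is an involution, so in the same way $f^{-1}$ extends to a map $\mathcal A^\circ\to\mathcal A$. Hence $f$ is a biholomorphism, and therefore a translation. So $\chi$ is constant. Since $\chi''=1-k\chi$, the function $k$ is constant too.

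$2.$ Let $w$ be the width and $J$ the rotation by $\pi/2$. The point opposite to $\gamma(s)$ is
$$\gamma(f(s))=B(s):=\gamma(s)+w\,\frac{J\gamma'(s)}{\sqrt{\gamma'(s)\cdot\gamma'(s)}},\qquad f(f(s))=s+2\pi .$$
The map $B$ is meromorphic on the Riemann surface of the square root over $\mathcal A$, with a pole over each zero of $\gamma'\cdot\gamma'$. By Proposition \ref{lift}, applied on the universal cover, there are no such zeros and $f$ maps $\mathcal A$ to itself.

As $f\circ f$ is a translation, $f$ is an automorphism, and so $f(s)=s+\pi$. Then $\gamma'(s+\pi)$ is a negative multiple of $\gamma'(s)$, and $\omega(\gamma',\gamma'')=1$ forces the factor to be $-1$. A centrally symmetric body of constant width is a disc.

$3.$ Apply Proposition \ref{lift} on the universal cover of the normalization of the irreducible projective curve containing $\partial D$. The points at infinity give poles.

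$4.$ Let $p$ be the support function. The map
$$B(\alpha)=p(\alpha)(\cos\alpha,\sin\alpha)+p'(\alpha)(-\sin\alpha,\cos\alpha)$$
is meromorphic on $\C$. Hence $B=\gamma\circ f$, with $f$ entire and $f(\alpha+2\pi)=f(\alpha)+2\pi$. The vector $\gamma'(f(\alpha))$ is parallel to $(-\sin\alpha,\cos\alpha)$, so $f(\alpha)$ determines $\alpha$ modulo $\pi$. Thus $f$ takes no value more than twice. It is therefore a polynomial, and then a translation. The radius of curvature $p+p''=f'^{3/2}$ is constant, and $D$ is a disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put the origin at the center of symmetry, so that $\gamma(s+\pi)=-\gamma(s)$ and $\mathcal P=\{0<h<\pi\}$.

We first show that $D$ is rationally integrable near the boundary. If the collar is along $h=0$, this is Lemma \ref{rational}$(a)$. If it is along $h=\pi$, the lemma gives a periodic curve for every rational $\rho<1/2$ close to $1/2$. The translate of this curve by $\pi$ has the same rotation number. So it lies in the collar and coincides with the curve. Hence the associated circle map $F$ commutes with $s\mapsto s+\pi$.

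By \eqref{law} and the symmetry, if $(s_j)$ is an orbit then so is $(s_{-j}+j\pi)$. Therefore $F^{-1}+\pi$ is the circle map of a periodic curve of rotation number $1/2-\rho$, as required.

Next, by \cite[Proposition 3.1]{BBN} and its proof, the orbits on $\delta$ are parallelograms centered at the origin, all with the same area. Let $\gamma(s_0)$ and $\gamma(s_1)$ be consecutive vertices of one of them. Then $\gamma(s_1)$ is parallel to $\gamma'(s_0)$, and $\omega(\gamma(s_0),\gamma(s_1))$ is a constant $c>0$. Thus
$$\gamma(s_1)=c\,\frac{\gamma'(s_0)}{\omega(\gamma(s_0),\gamma'(s_0))}.$$
This says that the polar body of $D$ is similar to $D$. In particular it is rationally integrable near the boundary. By case $1$ of Corollary \ref{cor}, $\partial D$ is an ellipse.
\end{proof}

\end{document}
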